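\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\ov}{\overline}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof of #1}: }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{\bf Volume-preserving mappings between flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $M=G/P$ be an $n$-dimensional flag manifold, where $G$ is a simply connected complex semisimple Lie group and $P$ is a parabolic subgroup. Fix a maximal compact subgroup $K\subset G$ and a $K$-invariant K\"ahler form $\omega$. We call $(M,\omega)$ a {\it K\"ahler flag manifold}. These are exactly the compact simply connected homogeneous K\"ahler manifolds \cite{Bo}. They include all Hermitian symmetric spaces of compact type, irreducible or not. We prove two rigidity theorems for the volume form $\omega^n$.

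\begin{theorem}\label{thmA}
Let $(M,\omega),(M_1,\omega_1),\dots,(M_m,\omega_m)$ be K\"ahler flag manifolds of the same dimension $n$. Let $U\subset M$ be a connected open set, and let $F_j:U\to M_j$ be holomorphic maps with $F_j^*(\omega_j^n)\not\equiv0$. Suppose that
\begin{equation}\label{main}
\omega^n=\sum_{j=1}^m\lambda_jF_j^*(\omega_j^n)
\end{equation}
for constants $\lambda_j>0$. Then each $F_j$ extends to a biholomorphic map from $M$ onto $M_j$, and $F_j^*\omega_j$ is $K$-invariant. If $\omega,\omega_1,\dots,\omega_m$ are K\"ahler--Einstein with the same Einstein constant, then each $F_j$ is an isometry and $\sum_j\lambda_j=1$.
\end{theorem}

For a single map, no restriction on the codimension is needed.

\begin{theorem}\label{thmB}
Let $(M,\omega)$ be a K\"ahler flag manifold of dimension $n$. Let $(X,\omega_X)$ be a K\"ahler flag manifold of any dimension, for instance a product of projective spaces with arbitrary positive multiples of the Fubini--Study metrics. Let $U\subset M$ be a connected open set, and let $F:U\to X$ be a holomorphic map with
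\begin{equation}\label{single}
\omega^n=\lambda F^*(\omega_X^n)
\end{equation}
for a constant $\lambda>0$. Then $F$ extends to a holomorphic embedding of $M$ into $X$, and $F^*\omega_X$ is $K$-invariant. If $b_2(M)=1$, then $F^*\omega_X=\lambda^{-1/n}\omega$.
\end{theorem}

All $K$-invariant K\"ahler forms on $M$ have proportional volume forms. Hence every map described in the two conclusions satisfies the corresponding equation with suitable constants, and the theorems classify the solutions.

\begin{corollary}\label{cor}
Let $(M,\omega)$ be a K\"ahler flag manifold of dimension $n$.

{\rm (a)} Let $Y\subset M\times M$ be an algebraic subset whose components have dimension $n$ and project onto both factors. Suppose that the local branches $F_1,\dots,F_m$ of this correspondence satisfy $\sum_jF_j^*(\omega^n)=c\,\omega^n$ for a constant $c$. Then $Y$ is a union of graphs of isometries of the invariant K\"ahler--Einstein metric.

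{\rm (b)} A germ of holomorphic map $M\to\PP^N$ that preserves volume up to a constant is a Borel--Weil embedding followed by a linear isometric embedding of projective spaces. For $M=\PP^n$ it is thus unitarily equivalent to a Veronese map.
\end{corollary}

The subject goes back to Calabi \cite{Ca1}, who proved that local holomorphic isometries into complex space forms extend globally and are unique up to rigid motions. Equation \eqref{main} was introduced by Clozel and Ullmo \cite{CU} in their study of modular correspondences on quotients of bounded symmetric domains. Mok \cite{Mo} developed the theory of holomorphic isometries between such domains. Mok and Ng \cite{MN} then solved the volume-preserving problem for maps of an irreducible domain into its Cartesian powers. Mok's analogous problem for $(p,p)$-forms was taken up by Yuan \cite{Y1} and has recently been settled; see \cite[\S5]{Y2}. For recent progress on isometries into reducible domains, see \cite{X,YZ}.

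In the compact setting, Huang and Yuan \cite{HY} proved rigidity for isometries into products. The work closest to ours is that of Fang, Huang and Xiao \cite{FHX}. They proved Theorem \ref{thmA} when $M=M_1=\dots=M_m$ is an irreducible Hermitian symmetric space. Their argument uses the irreducibility of the Segre family, iterates self-maps, and treats the six types of spaces one at a time. For a general flag manifold the Segre family is reducible, and poles of different terms of \eqref{main} could a priori cancel. Our proof needs no classification, and it also gives a short independent proof of their theorem.

Concerning Theorem \ref{thmB}, Chan and Yuan \cite{CY} observed that an equation $\omega^p=\lambda F^*(\omega_X^p)$ with $p<n$ forces $F$ to be a homothety by pointwise linear algebra. This leaves the case $p=n$, which is a complex Monge--Amp\`ere equation. Theorem \ref{thmB} shows that Calabi's extension and rigidity theorem for a flag manifold already follows from this one scalar equation. To our knowledge it is new even for maps from $\PP^n$ to $\PP^N$ with $2\le n<N$. Its analogue for bounded symmetric domains is false, as we show in the Appendix.

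One case is not treated here, namely equation \eqref{main} with $m\ge2$ and some $\dim M_j>n$. We expect the same rigidity there but do not prove it.

\medskip
We now explain the proofs. The complexification of the volume form is a meromorphic $2n$-form on $M\times\ov M$ with poles along the Segre family. We regard it as the kernel of a singular integral operator on square-integrable $(n,0)$-forms. For $M=\PP^1$ this is essentially the Beurling transform. The key fact is that, for every flag manifold, this operator is {\it the volume of $M$ times a unitary operator}.

Once the $F_j$ are known to be algebraic, \eqref{main} holds on a compact manifold $V$, and we use it twice. Its complexification writes one partial isometry as a positive combination of others. Its integral over $V$ says that the coefficients of this combination add up to one. Strict convexity of the unit ball of Hilbert space then yields the rigidity. For Theorem \ref{thmB}, we show that \eqref{single} forces $F$ to satisfy a first-order holomorphic system without singularities.

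The Segre family of a flag manifold is defined as in \cite{FHX}. Our operator is an intertwining operator of Knapp--Stein type \cite{KS}, and the value of its norm is in the spirit of the Gindikin--Karpelevich formula \cite{GK}. We prove what we need about it directly. Norms of operators on square-integrable forms have been used for correspondences of Riemann surfaces, for example in \cite{DKW}. The use of Calabi's lemma for the Gauss map in \S7 is related to Hulin's work on Einstein submanifolds \cite{Hu}.

In \S2 we set up the complexified volume form and its principal value, and \S3 contains three lemmas on holomorphic maps. In \S4 we derive Theorem \ref{thmA} from two propositions, which are proved in \S5 and \S6. Theorem \ref{thmB} is proved in \S7. The Appendix gives examples that show the role of the hypotheses.

\section{Flag manifolds and their Segre families}

\subsection{Flag manifolds}

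Let $o=eP$, and write $K_M$ for the canonical bundle. We use the following standard facts; see \cite{Ak} and \cite[Chapter 8]{Be}.

\begin{itemize}
\item[(F1)] $M$ is projective and simply connected, and $P$ is connected. The connected group $K$ acts transitively on $M$, and $K\cap P$ contains a maximal torus of $K$.

\item[(F2)] $K_M^{-1}$ is very ample, and $W=H^0(M,K_M^{-1})$ is an irreducible $G$-module. The weight of the torus on the fibre of $K_M^{-1}$ at $o$ is an extremal weight of $W$, so it has multiplicity one.

\item[(F3)] The unipotent radical $N$ of the opposite parabolic subgroup acts simply transitively on a Zariski open cell containing $o$. In exponential coordinates $N\cong\CC^n$, left and right translations have Jacobian one. There is a one-parameter subgroup $(\delta_t)_{t>0}$ of $G$ that acts linearly on this cell, with $\delta_t x\to0$ as $t\to0$.

\item[(F4)] Each class in $H^2(M,\mathbb R)$ contains a unique $K$-invariant closed $(1,1)$-form. Each K\"ahler flag manifold embeds holomorphically and isometrically into a product of projective spaces equipped with positive multiples of the Fubini--Study metrics.
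\end{itemize}

\begin{lemma}\label{uniq}
If $\theta$ is a K\"ahler form on $M$ and $\theta^n$ is a constant multiple of $\omega^n$, then $\theta$ is $K$-invariant.
\end{lemma}

\pf{Lemma \ref{uniq}} For $k\in K$, the K\"ahler forms $k^*\theta$ and $\theta$ are cohomologous and have the same volume form. They are equal by Calabi's uniqueness theorem \cite{Ca2}. \epf

\subsection{The complexified volume form}

Choose a $K$-invariant inner product on $W$ and an orthonormal basis $s_1,\dots,s_\ell$. In local coordinates, write $s_\alpha=s_\alpha(z)\,\partial_1\wedge\dots\wedge\partial_n$ and $dz=dz_1\wedge\dots\wedge dz_n$, and let $dV$ be Lebesgue measure. Put
$$
\rho(z,\bar w)=\sum_{\alpha=1}^{\ell}s_\alpha(z)\ov{s_\alpha(w)}.
$$
Then $dV(z)/\rho(z,\bar z)$ is a globally defined $K$-invariant volume form. We scale the inner product so that
\begin{equation}\label{vol}
\omega^n=\frac{dV(z)}{\rho(z,\bar z)}.
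\end{equation}

Let $\ov M$ be the conjugate complex manifold. The {\it Segre family} is the divisor $\{\rho(z,\bar w)=0\}$ in $M\times\ov M$. It does not meet the diagonal, and it is the polar set of the meromorphic $2n$-form
$$
\cK_M=\frac{dz\wedge d\bar w}{\rho(z,\bar w)}.
$$

Let $g\mapsto g^\#$ be the Cartan involution of $G$ that fixes $K$. On $W$, the element $g^\#$ acts as the inverse of the adjoint of $g$. Therefore
$$
\sum_\alpha gs_\alpha\otimes\ov{g^\#s_\alpha}=\sum_\alpha s_\alpha\otimes\ov{s_\alpha},
$$
which means that
\begin{equation}\label{inv}
\cK_M\ \text{is invariant under}\ (z,w)\mapsto(gz,g^\#w),\qquad g\in G.
\end{equation}

\subsection{Principal values}

We use the following theorem of Herrera and Lieberman \cite[Theorem 7.1]{HL}. Let $k$ be a meromorphic function on a domain in complex Euclidean space, and let $f\not\equiv0$ be a holomorphic function that vanishes on the polar set of $k$. Then, for each test function $\chi$, the limit
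$$
{\rm p.v.}\!\int k\chi\,dV=\lim_{\epsilon\to0}\int_{|f|>\epsilon}k\chi\,dV
$$
exists, is independent of $f$, and defines a distribution. Consequently the principal value is linear in $k$ and is compatible with holomorphic changes of coordinates. It extends to complex manifolds by partitions of unity.

For a compact connected complex manifold $V$ of dimension $n$, let $H(V)$ be the Hilbert space of square-integrable $(n,0)$-forms $a=a(z)\,dz$, with inner product
$$
\langle b,a\rangle=\int_V b(z)\ov{a(z)}\,dV(z).
$$
This inner product does not involve a metric, so biholomorphic maps act unitarily.

Let $\cK=k(z,\bar w)\,dz\wedge d\bar w$ be a meromorphic $2n$-form on $V\times\ov V$. For smooth $a,b\in H(V)$, define
\begin{equation}\label{B}
B_\cK(a,b)={\rm p.v.}\!\iint k(z,\bar w)\,\ov{a(z)}\,b(w)\,dV(z)\,dV(w).
\end{equation}
The integrand is independent of the coordinates. The sesquilinear form $B_\cK$ is continuous in the $C^\infty$ topology and depends linearly on $\cK$.

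Let $\pi:V\to M$ be a surjective holomorphic map of degree $d$. Then $d^{-1/2}\pi^*$ is an isometric embedding of $H(M)$ into $H(V)$. The adjoint of $\pi^*$ is the map $\pi_*$ that sums over the fibres. Write $\pi^*\cK_M$ for the pull-back of $\cK_M$ to $V\times\ov V$. Suppose that $a,b$ are smooth and compactly supported in the set where $\pi$ is locally biholomorphic. Then $\pi_*a$ and $\pi_*b$ are smooth, and
\begin{equation}\label{push}
B_{\pi^*\cK_M}(a,b)=B_{\cK_M}(\pi_*a,\pi_*b).
\end{equation}
Indeed, a partition of unity reduces this to the case where $\pi$ is injective near each of the two supports, and then it is a change of coordinates.

\section{Three basic properties of holomorphic maps}

The first lemma is due to Calabi \cite{Ca1}.

\begin{lemma}\label{calabi}
Let $f,g$ be holomorphic maps from a connected complex manifold $U$ into finite-dimensional Hermitian vector spaces. If $\|f\|^2=\|g\|^2$, then $g=Af$ for a linear map $A$ that is isometric on the span of $f(U)$.
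\end{lemma}

\pf{Lemma \ref{calabi}} Polarization gives $\langle f(z),f(w)\rangle=\langle g(z),g(w)\rangle$ for all $z,w\in U$. Hence $f(z)\mapsto g(z)$ extends to an isometry on the span. Extend it by zero on the orthogonal complement. \epf

Call a function on a quasi-projective variety {\it Hermitian rational} if, Zariski locally, it is a quotient $Q_1/Q_2$ of the following kind: $Q_1,Q_2$ are real-valued finite sums of products $p\bar q$ of regular functions $p,q$, and $Q_2$ has no zeros.

\begin{lemma}\label{zariski}
Let $\phi$ be a holomorphic map from a connected complex manifold $U$ into a quasi-projective variety $Y$, and let $Z$ be the Zariski closure of $\phi(U)$. Then $Z$ is irreducible. Every Hermitian rational function on $Y$ that vanishes on $\phi(U)$ vanishes on $Z$.
\end{lemma}

\pf{Lemma \ref{zariski}} Irreducibility follows from the identity theorem. Choose an affine open set $Y'$ that meets $\phi(U)$ and on which the function equals $Q_1/Q_2$. Write $Q_1=\|p\|^2-\|q\|^2$, where $p,q$ are vectors of regular functions.

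The set $U'=\phi^{-1}(Y')$ is connected. By Lemma \ref{calabi}, $q\circ\phi=A(p\circ\phi)$ on $U'$, where $A$ is isometric on the span $L$ of $p(\phi(U'))$. The conditions $p\in L$ and $q=Ap$ are algebraic, so they hold on $Z\cap Y'$. They imply $Q_1=0$ there. The lemma follows by continuity, since $Z\cap Y'$ is dense in $Z$. \epf

\begin{lemma}\label{etale}
Let $M=G/P$ and $M'$ be flag manifolds. Let $g:M'\dashrightarrow M$ be a rational map that is locally biholomorphic wherever it is defined. Then $g$ is biholomorphic.
\end{lemma}

\pf{Lemma \ref{etale}} The domain $\Omega$ of $g$ has a complement of codimension at least two. The vector fields of the $G$-action on $M$ lift to $\Omega$, and the lifts extend to $M'$ by Hartogs' theorem. Lifting preserves brackets. Since $M'$ is compact and $G$ is simply connected, we obtain a holomorphic action of $G$ on $M'$.

Fix $y\in\Omega$. The stabilizers of $y$ and $g(y)$ have the same Lie algebra, and the second one is connected. Hence there is an equivariant holomorphic map $\varphi:M\to M'$ with $\varphi(g(y))=y$. Near $g(y)$ it is inverse to $g$, because $g$ intertwines the flows. By equivariance, $\varphi$ is locally biholomorphic everywhere. It is therefore a covering of the simply connected manifold $M'$. Thus $\varphi$ is biholomorphic and $g=\varphi^{-1}$. \epf

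\section{Proof of Theorem \ref{thmA} assuming two propositions}

Put $(M_0,\omega_0)=(M,\omega)$ and $v_j=\int_{M_j}\omega_j^n$. We may shrink $U$ freely, by the identity theorem. The following two propositions are proved in \S5 and \S6.

\medskip
\noindent{\bf Proposition (I)}: {\it Under the hypotheses of Theorem \ref{thmA}, there are a connected projective manifold $V$ of dimension $n$, surjective holomorphic maps $\pi_j:V\to M_j$ for $0\le j\le m$, and, after shrinking $U$, a holomorphic map $\sigma:U\to V$ such that $\pi_0\circ\sigma={\rm id}$ and $\pi_j\circ\sigma=F_j$ for $j\ge1$.}

\medskip
\noindent{\bf Proposition (II)}: {\it Let $(M,\omega)$ be a K\"ahler flag manifold, and let $v=\int_M\omega^n$. There is a unitary operator $S_M$ on $H(M)$ such that}
$$
B_{\cK_M}(a,b)=v\,\langle S_Mb,a\rangle\qquad\text{\it for all smooth }a,b\in H(M).
$$

\subsection{An identity between operators}

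Let $V$ and $\pi_j$ be as in Proposition (I), and let $d_j$ be the degree of $\pi_j$. Equation \eqref{main} gives
\begin{equation}\label{onV}
\pi_0^*(\omega_0^n)=\sum_{j=1}^m\lambda_j\,\pi_j^*(\omega_j^n)
\end{equation}
on the open set $\sigma(U)$. By real analyticity it holds on all of $V$. Integrating over $V$, we find
\begin{equation}\label{mass}
\sum_{j=1}^mt_j=1,\qquad\text{where}\quad t_j=\frac{\lambda_jd_jv_j}{d_0v_0}>0.
\end{equation}

On the other hand, \eqref{vol} and \eqref{onV} show that the identity
\begin{equation}\label{kernels}
\pi_0^*\cK_{M_0}=\sum_{j=1}^m\lambda_j\,\pi_j^*\cK_{M_j}
\end{equation}
holds along the diagonal of $V\times\ov V$. The diagonal is maximally totally real, and the forms are holomorphic near it. So \eqref{kernels} holds on all of $V\times\ov V$.

Define
$$
u_j=d_j^{-1/2}\pi_j^*:H(M_j)\to H(V),\qquad R_j=u_jS_{M_j}u_j^*,\qquad H_j=u_jH(M_j).
$$
The operator $R_j$ is unitary on the closed subspace $H_j$ and zero on its orthogonal complement.

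Let $V^\circ\subset V$ be the Zariski open set on which all the $\pi_j$ are locally biholomorphic. For smooth $a,b$ with compact support in $V^\circ$, formula \eqref{push} and Proposition (II) give
\begin{equation}\label{BR}
B_{\pi_j^*\cK_{M_j}}(a,b)=d_jv_j\,\langle R_jb,a\rangle.
\end{equation}
Such forms are dense in $H(V)$. Hence \eqref{kernels} becomes
\begin{equation}\label{operators}
R_0=\sum_{j=1}^mt_jR_j.
\end{equation}

\begin{lemma}\label{convex}
For each $j$, we have $H_0\subset H_j$ and $R_j=R_0$ on $H_0$.
\end{lemma}

\pf{Lemma \ref{convex}} Let $a\in H_0$ be a unit vector. By \eqref{mass} and \eqref{operators}, the unit vector $R_0a$ is a convex combination, with positive weights, of the vectors $R_ja$. These have norm at most one. By strict convexity, $R_ja=R_0a$ for every $j$. In particular $\|R_ja\|=\|a\|$, which forces $a\in H_j$. \epf

\subsection{Biholomorphic extension}

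Fix $j\ge1$. Let $\tau,\tau'$ be two local inverses of $\pi_j$, defined near a general point of $M_j$. Every continuous form $a\in H_j$ satisfies $\tau^*a=\tau'^*a$. By Lemma \ref{convex}, this applies to $a=\pi_0^*c$ for each smooth $(n,0)$-form $c$ on $M$. Thus
$$
(\pi_0\circ\tau)^*c=(\pi_0\circ\tau')^*c\qquad\text{for all such }c.
$$
Both $\pi_0\circ\tau$ and $\pi_0\circ\tau'$ are locally biholomorphic. Taking $c$ with small support shows that they coincide.

So $\pi_0$ is constant on the general fibre of $\pi_j$. Equivalently, the image of $V$ in $M_j\times M$ projects birationally onto $M_j$. It is the graph of a rational map $g_j:M_j\dashrightarrow M$ with
$$
\pi_0=g_j\circ\pi_j.
$$

All terms of \eqref{onV} are nonnegative. Therefore $\lambda_j\omega_j^n\le g_j^*(\omega^n)$ on a dense open subset of $M_j$. By continuity, this holds wherever $g_j$ is defined. Hence $g_j$ is locally biholomorphic on its domain, and it is biholomorphic by Lemma \ref{etale}. Since $g_j\circ F_j={\rm id}$ on $U$, the map $F_j$ extends to the biholomorphic map $g_j^{-1}$.

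\subsection{Isometric extension}

Since $g_j$ is biholomorphic, $d_j=d_0$ and $H_j=H_0$. Lemma \ref{convex} now gives $R_j=R_0$ on all of $H(V)$.

Apply \eqref{BR} to forms $a,b$ supported in a small neighborhood of a point of $V^\circ$. There the kernels are holomorphic and the principal values are ordinary integrals. It follows that
$$
v_j^{-1}\pi_j^*\cK_{M_j}=v_0^{-1}\pi_0^*\cK_{M_0}.
$$
Restricting to the diagonal, we obtain
\begin{equation}\label{each}
F_j^*(\omega_j^n)=\frac{v_j}{v_0}\,\omega^n.
\end{equation}

By Lemma \ref{uniq}, $F_j^*\omega_j$ is $K$-invariant. Equation \eqref{each} also gives $F_j^*{\rm Ric}(\omega_j)={\rm Ric}(\omega)$. If the metrics are K\"ahler--Einstein with the same constant, which is necessarily positive, then $F_j^*\omega_j=\omega$. In that case \eqref{main} reads $\sum_j\lambda_j=1$. This proves Theorem \ref{thmA}. \epf

For Corollary \ref{cor}(a), we may take $\omega$ to be K\"ahler--Einstein, because this changes $\omega^n$ only by a constant. Theorem \ref{thmA} applies to the local branches. Each component of $Y$ contains the graph of a branch, so it equals the graph of the extension of that branch.

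\section{Algebraicity: Proof of Proposition (I)}

Let $\mathcal L_j$ be the line bundle ${\rm Hom}(K_M^{-1},K_{M_j}^{-1})$ over $M\times M_j$. The Jacobian $J_j=\Lambda^ndF_j$ gives a holomorphic lift
$$
\phi_j:U\to\mathcal L_j,\qquad\phi_j(z)=(z,F_j(z),J_j(z)),
$$
and $J_j\not\equiv0$. The two volume forms define a Hermitian metric on $\mathcal L_j$. Let $\rho_j$ be the function of \S2.2 for $M_j$. In coordinates $(z,y,J)$, the metric is
$$
\|J\|^2=|J|^2\,\frac{\rho(z,\bar z)}{\rho_j(y,\bar y)},
$$
which is a Hermitian rational function on the total space.

Together, the $\phi_j$ define a map $\phi$ from $U$ into the total space of the vector bundle $\bigoplus_j\mathcal L_j$ over $M\times M_1\times\dots\times M_m$. Let $Z$ be the Zariski closure of $\phi(U)$ in this total space. Equation \eqref{main} says that
$$
\sum_{j=1}^m\lambda_j\|J_j\|^2=1
$$
on $\phi(U)$. By Lemma \ref{zariski}, the same equation holds on $Z$. Since every $\lambda_j$ is positive, $Z$ is compact. It is therefore an irreducible projective variety.

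Let $Z_j\subset\mathcal L_j$ be the image of $Z$. It is an irreducible projective variety that maps onto $M$.

\begin{lemma}\label{dim}
$\dim Z_j=n$.
\end{lemma}

\pf{Lemma \ref{dim}} Suppose that $\dim Z_j>n=\dim M_j$. Choose a point of $Z_j$ at which $J\ne0$. Through this point passes an irreducible projective curve $C\subset Z_j$ that is contracted to a point of $M_j$.

On the normalization of $C$, the tautological section $J$ is a nonzero holomorphic section of the pull-back of $K_M$. This pull-back therefore has nonnegative degree. Since $K_M^{-1}$ is ample, $C$ is also contracted to a point of $M$. Thus $C$ lies in a single fibre of $\mathcal L_j$. That fibre is a complex line and contains no compact curve, a contradiction. \epf

By the lemma, the function field of each $Z_j$ is algebraic over that of $M$. These fields generate the function field of $Z$, so $\dim Z=n$.

Let $V\to Z$ be a projective resolution of singularities, and let $\pi_j:V\to M_j$ be the induced maps. The set $\phi(U)$ is Zariski dense in $Z$, so it meets the open set over which the resolution is an isomorphism. After shrinking $U$, the map $\phi$ lifts to $\sigma:U\to V$. Finally, each $\pi_j$ is surjective, because its image is closed and analytic and contains an open set. This proves Proposition (I). \epf

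\section{Unitarity: Proof of Proposition (II)}

Write $B=B_{\cK_M}$ and $H=H(M)$, and let $\cE\subset H$ be the space of smooth forms. The group $G$ acts unitarily on $H$ by $ga=(g^{-1})^*a$. By \eqref{inv},
\begin{equation}\label{Binv}
B(ga,g^\#b)=B(a,b)\qquad(g\in G,\ a,b\in\cE).
\end{equation}
We have $\rho(w,\bar z)=\ov{\rho(z,\bar w)}$. Exchanging $z$ and $w$ in \eqref{B}, with cut-offs $|\rho|>\epsilon$ in local coordinates, therefore gives
\begin{equation}\label{Bsym}
B(b,a)=\ov{B(a,b)}.
\end{equation}

By the Peter--Weyl theorem, the $K$-isotypic subspaces of $H$ are finite-dimensional and consist of smooth forms. Their sum $\cE_K$ is dense in $\cE$ in the $C^\infty$ topology. The form $B$ is $K$-invariant, so distinct isotypic subspaces are $B$-orthogonal. Hence there is a $K$-equivariant operator $T:\cE_K\to\cE_K$ such that
\begin{equation}\label{T}
B(a,b)=\langle Tb,a\rangle\qquad(a\in\cE,\ b\in\cE_K).
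\end{equation}
We first compute $T$ on one isotypic subspace, and then use the noncompact group $G$ to reach all of $H$.

\subsection{The value on one $K$-type}

For $s\in W$, the expression
$$
a_s=\frac{\ov{s(z)}}{\rho(z,\bar z)}\,dz
$$
is independent of the coordinates and defines an element of $\cE$. The map $s\mapsto a_s$ is injective, conjugate linear and $K$-equivariant. Its image $E$ is thus an irreducible $K$-module isomorphic to $W^*$.

\begin{lemma}\label{eigen}
$Ta=va$ for all $a\in E$.
\end{lemma}

\pf{Lemma \ref{eigen}} By Frobenius reciprocity, the multiplicity of $W^*$ in $H$ is the dimension of the space of $(K\cap P)$-equivariant maps from $W^*$ to the fibre of $K_M$ at $o$. By (F1) and (F2), this dimension is at most one. So $E$ is a full isotypic subspace, and $T$ acts on it by a scalar $c$.

Put $a_\alpha=a_{s_\alpha}$. By \eqref{vol},
$$
\sum_\alpha\langle a_\alpha,a_\alpha\rangle=\int_M\frac{\sum_\alpha|s_\alpha(z)|^2}{\rho(z,\bar z)^2}\,dV(z)=v.
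$$
Moreover,
$$
\sum_\alpha\ov{a_\alpha(z)}\,a_\alpha(w)=\frac{\rho(z,\bar w)}{\rho(z,\bar z)\,\rho(w,\bar w)}.
$$
The numerator cancels the pole of $\cK_M$. Consequently
$$
\sum_\alpha B(a_\alpha,a_\alpha)=\iint\frac{dV(z)\,dV(w)}{\rho(z,\bar z)\,\rho(w,\bar w)}=v^2.
$$
Hence $cv=v^2$, and $c=v$. \epf

\subsection{Density of the translates}

Let $\cD\subset\cE$ be the linear span of the forms $ga$ with $g\in G$ and $a\in E$.

\begin{lemma}\label{dense}
$\cD$ is dense in $H$.
\end{lemma}

\pf{Lemma \ref{dense}} We work on the cell $N\cong\CC^n$ of (F3). Its complement has measure zero, so $H=L^2(N)$.

Take the vector fields on $M$ generated by a basis of the Lie algebra of $N$, and form their exterior product. This is an element of $W$. On the cell these vector fields are right-invariant, so their product is a nonzero constant multiple of $\partial_1\wedge\dots\wedge\partial_n$. Hence $E$ contains the form $\varphi(x)\,dx$, where
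$$
\varphi(x)=\frac1{\rho(x,\bar x)}>0,\qquad\int_N\varphi\,dV=v.
$$

For $y\in N$ and $t>0$, the map $x\mapsto y\cdot\delta_tx$ comes from an element of $G$ and has constant Jacobian. So $\cD$ contains all the forms $\varphi(\delta_t^{-1}(y^{-1}x))\,dx$. If $f\in L^2(N)$ is orthogonal to $\cD$, then
$$
\int_Nf(y\cdot\delta_tx)\,\varphi(x)\,dV(x)=0\qquad\text{for all }y\in N,\ t>0.
$$
By Minkowski's inequality,
$$
v\,\|f\|_{L^2}\le\int_N\big\|f(\,\cdot\ \delta_tx)-f\big\|_{L^2}\,\varphi(x)\,dV(x).
$$
Right translations are isometric and strongly continuous on $L^2(N)$. By dominated convergence, the right side tends to zero as $t\to0$. Thus $f=0$. \epf

\subsection{Completion of the proof}

Let $a\in E$, $g\in G$ and $c\in\cE$. By \eqref{Binv}, \eqref{T} and Lemma \ref{eigen},
$$
B(c,ga)=B\big((g^\#)^{-1}c,a\big)=v\,\langle a,(g^\#)^{-1}c\rangle=v\,\langle g^\#a,c\rangle.
$$
Define $S:\cD\to\cD$ by
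$$
S\Big(\sum_ig_ia_i\Big)=\sum_ig_i^\#a_i\qquad(g_i\in G,\ a_i\in E).
$$
The preceding computation shows that $S$ is well defined and that
\begin{equation}\label{S}
B(c,d)=v\,\langle Sd,c\rangle\qquad(c\in\cE,\ d\in\cD).
\end{equation}
Clearly $S^2={\rm id}$. For $d\in\cD$, equations \eqref{S} and \eqref{Bsym} give
$$
v\,\|Sd\|^2=B(Sd,d)=\ov{B(d,Sd)}=v\,\ov{\langle S^2d,d\rangle}=v\,\|d\|^2.
$$
By Lemma \ref{dense}, $S$ extends to a unitary involution $S_M$ of $H$. In particular, $S_M$ is self-adjoint.

Now let $b\in\cE_K$ and $d\in\cD$. Then
$$
\langle Tb,d\rangle=B(d,b)=\ov{B(b,d)}=v\,\langle b,S_Md\rangle=v\,\langle S_Mb,d\rangle.
$$
Since $\cD$ is dense, $Tb=vS_Mb$. By \eqref{T}, the formula of Proposition (II) holds for $a\in\cE$ and $b\in\cE_K$. Both sides are continuous in $b$ for the $C^\infty$ topology, so it holds for all $b\in\cE$. This proves Proposition (II), and the proof of Theorem \ref{thmA} is complete. \epf

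\section{Arbitrary codimension: Proof of Theorem \ref{thmB}}

By (F4), we may assume that
$$
X=\PP^{k_1}\times\dots\times\PP^{k_r},\qquad\omega_X=\sum_{i=1}^rc_i\sqrt{-1}\,\partial\bar\partial\log\|x_i\|^2,\qquad c_i>0,
$$
where $x_i$ denotes homogeneous coordinates on $\PP^{k_i}$. Indeed, any extension of $F$ takes its values in the original target, by the identity theorem. Put $k=\dim X$.

\subsection{A linear relation for the Gauss map}

After shrinking $U$, choose coordinates $z$ and holomorphic lifts $x_i:U\to\CC^{k_i+1}\setminus\{0\}$ of the components of $F$. Put
$$
x=x_1\otimes\dots\otimes x_r,\qquad g_{a\bar b}=\sum_ic_i\,\partial_a\bar\partial_b\log\|x_i\|^2.
$$
Let $s=(s_1(z),\dots,s_\ell(z))$ be as in \S2.2. Multiplying $s$ by a constant, we can write \eqref{single} as
\begin{equation}\label{MA}
\det(g_{a\bar b})\,\|s\|^2=1.
\end{equation}

For $1\le a\le n$, consider the holomorphic map
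$$
D_a=\bigoplus_{i=1}^r\sqrt{c_i}\,(x_i\wedge\partial_ax_i)\otimes\bigotimes_{l\ne i}x_l^{\otimes2},
$$
which takes values in a fixed Hermitian vector space $\mathbb E$. Lagrange's identity gives $\langle D_a,D_b\rangle=\|x\|^4g_{a\bar b}$. Hence $\gamma=D_1\wedge\dots\wedge D_n$ satisfies
$$
\|\gamma\|^2=\|x\|^{4n}\det(g_{a\bar b}).
$$
Equation \eqref{MA} thus says that $\|\gamma\otimes s\|^2=\|x^{\otimes2n}\|^2$. By Lemma \ref{calabi}, there is a constant linear map $A$ such that
\begin{equation}\label{linear}
\gamma\otimes s=A\,x^{\otimes2n}.
\end{equation}

The product $\gamma\otimes s$ does not depend on the coordinates $z$. A change of lifts multiplies both sides of \eqref{linear} by the same factor. Therefore \eqref{MA} and \eqref{linear} hold, with the same $A$, for every analytic continuation of $F$.

\subsection{A regular differential system}

\begin{lemma}\label{system}
Let $F_\nu$ be germs of analytic continuations of $F$ at points $z_\nu\in M$. Suppose that $z_\nu\to z_*$ and $F_\nu(z_\nu)\to y_*$. Then there are coordinates $z$ near $z_*$, coordinates $y$ near $y_*$, and a holomorphic $k\times n$ matrix $\Phi(y)$ defined near $y_*$, such that
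$$
\frac{\partial F_\nu}{\partial z}=\Phi(F_\nu)\qquad\text{for all large }\nu.
$$
\end{lemma}

\pf{Lemma \ref{system}} Take standard affine coordinates $y$ on $X$ near $y_*$, with the corresponding lifts $x_i=x_i(y)$. We write $F$ for $F_\nu$, with $\nu$ large. Then
$$
D_a=\iota(F)\,\partial_aF,
$$
where $\iota(y):\CC^k\to\mathbb E$ is an injective linear map that depends holomorphically on $y$. Near $y_*$ it has a holomorphic left inverse. Apply the $n$-th exterior power of this left inverse to \eqref{linear}. We obtain holomorphic functions $\psi_{I,\alpha}(y)$ near $y_*$, independent of $\nu$, such that
\begin{equation}\label{minors}
\det\Big(\frac{\partial F_I}{\partial z}\Big)\,s_\alpha(z)=\psi_{I,\alpha}(F(z)).
\end{equation}
Here $I$ runs through the $n$-element subsets of $\{1,\dots,k\}$, and $F_I$ consists of the corresponding components of $F$.

Near $y_*$, the metric $\omega_X$ is comparable to the Euclidean metric. By \eqref{MA}, the sum $\sum_I|\det(\partial F_I/\partial z)|^2$ at $z_\nu$ is therefore bounded above and bounded away from zero. Letting $\nu\to\infty$ in \eqref{minors}, we find $I$ and $\alpha$ with
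$$
\psi_{I,\alpha}(y_*)\ne0,\qquad s_\alpha(z_*)\ne0.
$$

Since $K_M^{-1}$ is very ample, some $n$ of the quotients $s_\beta/s_\alpha$ form a coordinate system at $z_*$. We take these as the coordinates $z$, which does not affect \eqref{minors}. By \eqref{minors}, $s_\beta/s_\alpha=(\psi_{I,\beta}/\psi_{I,\alpha})\circ F$. Thus
\begin{equation}\label{p}
z=p(F(z))
\end{equation}
for a map $p$ that is holomorphic near $y_*$.

By Cramer's rule, each entry of $(\partial F/\partial z)(\partial F_I/\partial z)^{-1}$ is zero or, up to sign, a quotient of two of the minors in \eqref{minors}, with denominator $\det(\partial F_I/\partial z)$. Hence
\begin{equation}\label{Pi}
\frac{\partial F}{\partial z}=\Pi(F)\,\frac{\partial F_I}{\partial z}
\end{equation}
for a $k\times n$ matrix $\Pi(y)$ that is holomorphic near $y_*$. Both $p$ and $\Pi$ are independent of $\nu$.

Put $Q=(\partial p/\partial y)\,\Pi$. Differentiating \eqref{p} and using \eqref{Pi}, we get
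$$
Q(F)\,\frac{\partial F_I}{\partial z}={\rm Id}.
$$
So $\det Q(F(z))=s_\alpha(z)/\psi_{I,\alpha}(F(z))$. Evaluating at $z_\nu$ and passing to the limit gives $\det Q(y_*)\ne0$. The matrix $\Phi=\Pi Q^{-1}$ has the required property. \epf

\subsection{Global extension and rigidity}

Let $c:[0,1]\to M$ be a path starting in $U$. Suppose that $F$ can be continued analytically along $c|_{[0,1)}$. Since $X$ is compact, there are $t_\nu\to1$ such that the germs $F_\nu$ at $z_\nu=c(t_\nu)$ satisfy the hypotheses of Lemma \ref{system}. Choose $\delta,C>0$ so that $\Phi$ is holomorphic, with norm at most $C$, on the ball of radius $2\delta$ about $y_*$.

For large $\nu$ and for $\zeta\in\CC^n$ with $|\zeta|<\delta/C$, the initial value problem
$$
\frac{du}{dt}=\Phi(u)\,\zeta,\qquad u(0)=F_\nu(z_\nu),
$$
has a solution on $[0,1]$ that depends holomorphically on $\zeta$. For small $\zeta$, uniqueness gives $u(1)=F_\nu(z_\nu+\zeta)$. Thus $F_\nu$ extends holomorphically to the ball of radius $\delta/C$ about $z_\nu$. For large $\nu$, this ball contains $c([t_\nu,1])$, so $F$ continues along all of $c$.

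It follows that $F$ can be continued along every path. Since $M$ is simply connected, $F$ extends to a holomorphic map $M\to X$. This map is an immersion by \eqref{MA}. By \eqref{linear}, the point $F(z)$ determines the point $[s(z)]$ of the anticanonical embedding, so $F$ is injective.

Now $F^*\omega_X$ is a K\"ahler form on $M$ whose volume form is $\lambda^{-1}\omega^n$. It is $K$-invariant by Lemma \ref{uniq}. If $b_2(M)=1$, it is a multiple of $\omega$ by (F4), and \eqref{single} determines the factor. This proves Theorem \ref{thmB}. \epf

For Corollary \ref{cor}(b), let $L=F^*\mathcal O(1)$. The Borel--Weil embedding is the embedding given by an orthonormal basis of $H^0(M,L)$ for a $K$-invariant inner product. It induces a $K$-invariant form in the same class as $F^*\omega_{FS}$. The two forms agree by (F4). The corresponding Hermitian metrics on $L$ therefore differ by a constant, and Lemma \ref{calabi} gives the assertion.

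\appendix
\section{Appendix: Three examples}

\noindent{\bf 1. The metric is not determined when $b_2(M)>1$.} On $\PP^1\times\PP^1$, let $\eta_1,\eta_2$ be the Fubini--Study forms of the factors. The Segre--Veronese embedding of bidegree $(a,b)$ induces the form $a\eta_1+b\eta_2$, whose square is $2ab\,\eta_1\wedge\eta_2$. All these embeddings preserve volume up to a constant. Only those with $a=b$ are homotheties of $\eta_1+\eta_2$.

\medskip
\noindent{\bf 2. Theorem \ref{thmA} fails for continuous sums.} Let $g\in G$ be arbitrary, and let $dk$ be the Haar probability measure on $K$. Then
$$
\omega^n=\int_K(gk)^*(\omega^n)\,dk,
$$
because the right side is $K$-invariant and has the correct total mass. For general $g$, the maps $gk$ do not preserve volume.

\medskip
\noindent{\bf 3. Theorem \ref{thmB} fails for spaces of noncompact type.} Let $\mathfrak H_r$ be the Siegel upper half-space of degree $r$, with the invariant form
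$$
\Omega_r=-\sqrt{-1}\,\partial\bar\partial\log\det{\rm Im}\,Z.
$$
Define $F:\mathfrak H_2\to\mathfrak H_2\times\mathfrak H_1$ by $F(Z)=(Z,z_{11})$. The product metric pulls back to
$$
\theta=\Omega_2+z_{11}^*\Omega_1,
$$
which is one of the classical homogeneous K\"ahler forms on $\mathfrak H_2$.

Indeed, consider the maps $Z\mapsto LZL^t+B$, where $L$ is real, invertible and lower triangular, and $B$ is real and symmetric. They act transitively on $\mathfrak H_2$ and preserve both summands of $\theta$. Hence $\theta^3$ is a constant multiple of $\Omega_2^3$, and $F$ preserves volume up to a constant. But $\theta$ is not a multiple of $\Omega_2$, since $z_{11}^*\Omega_1$ has rank one.

\end{document}
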